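\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Cstar}{\texorpdfstring{$\mathrm{C}^*$}{C*}}
\newcommand*{\Star}{\texorpdfstring{$^*$}{*}}
\newcommand*{\Bound}{\mathbb{B}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\fB}{\mathfrak{B}}
\newcommand*{\fE}{\mathfrak{E}}
\newcommand*{\fF}{\mathfrak{F}}
\newcommand*{\fX}{\mathfrak{X}}
\newcommand*{\id}{\mathrm{id}}
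\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\defeq}{\coloneqq}

\begin{document}

\title[The Induction Theorem for C*-hulls]{A short proof of the Induction Theorem for C*-hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer's Induction Theorem turns a \Cstar-hull for the unit fibre of a
group-graded \Star-algebra into a \Cstar-hull for the whole algebra,
namely, the section \Cstar-algebra of a Fell bundle.  We prove it
directly from the definitions.  One isometry, used in both directions,
translates between the two kinds of representations, and one formula
for products of the form $x^*y$ gives the Fell bundle structure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Meyer~\cite{Meyer} has defined \Cstar-hulls in order to describe a
chosen class of ``integrable'' unbounded representations of a
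\Star-algebra through a \Cstar-algebra.  His main result is the
Induction Theorem \cite[Theorem~9.26]{Meyer}.  It grew out of the work
of Savchuk and Schm\"udgen~\cite{Savchuk-Schmudgen} and of Dowerk and
Savchuk~\cite{Dowerk-Savchuk} on graded \Star-algebras with commutative
unit fibre.  The purpose of this article is to prove the Induction
Theorem in its full generality by a shorter and more elementary
argument.

Let $A=\bigoplus_{g\in G}A_g$ be a unital \Star-algebra graded by a
discrete group~$G$.  Suppose that the integrable representations
of~$A_e$ on Hilbert modules have a \Cstar-hull~$B_e$.  This means that
they correspond bijectively to the representations of~$B_e$, in a way
that respects isometric intertwiners and interior tensor products.  A
representation of~$A$ counts as integrable when it is integrable
on~$A_e$.  Suppose also that induction from~$A_e$ to~$A$ preserves
integrability whenever it is defined.  A positivity condition singles
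out a quotient~$B_e^+$ of~$B_e$.  The theorem asserts that the Hilbert
modules $B_g^+=A_g\otimes_{A_e}B_e^+$ form a Fell bundle and that its
section \Cstar-algebra~$B$ is a \Cstar-hull for the integrable
representations of~$A$ (Proposition~\ref{pro:Fell} and
Theorem~\ref{the:induction}).

The only earlier proof of this that we know is the original one; a
second argument in \cite[\S10]{Meyer} is limited to locally bounded
representations of~$A_e$.  The original proof has three stages.  The
first obtains the Fell bundle from a particular induced
representation~$\lambda$, and compares any other integrable
representation with~$\lambda$ through an exterior direct sum.  The
second builds an integrable representation of~$A$ on~$B$ and shows, by
computing iterated tensor products, that $B$ is a ``weak''
\Cstar-hull.  The third removes the word ``weak'' by the theory of
admissible classes of representations.  That theory rests on a
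reduction to Hilbert spaces and a study of commutants and direct
summands \cite[Propositions 2.27, 3.3, 3.8 and~9.4]{Meyer}.

We replace these stages by two observations.  The first concerns a
Hilbert module representation $T\colon B_g^+\to\Bound(\cE)$ and the
isometry
\[
  B_g^+\otimes_{B_e^+}\cE\to\cE,\qquad x\otimes\xi\mapsto T(x)\xi.
\]
By the definition of a \Cstar-hull, this isometry commutes with~$A_e$
if and only if it commutes with~$B_e$ (Lemma~\ref{lem:key}).  Meyer
found the isometry and used it to pass from~$A_e$ to~$B_e$ in
\cite[Lemma~9.23]{Meyer}.  We observe that the opposite implication
settles the one question about domains that arises when a
representation of~$A$ is to be recovered from a representation of~$B$.

The second observation is that the whole algebraic structure of the
Fell bundle is contained in the formula
\begin{equation}
  \label{eq:intro}
  (a\otimes b)^*(a'\otimes b') = b^*\cdot(a^*a'\otimes b'),
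\end{equation}
where the dot is the left action of~$B_e$ on the fibres.  The right
hand side lies in a single fibre; this yields the Fell bundle axioms.
It does not refer to any representation; so every integrable
representation of~$A$ gives a representation of the same Fell bundle.
And it depends on $a$ and~$a'$ only through~$a^*a'$; so every
representation of the Fell bundle gives a representation of~$A$.  The
two compatibility conditions for a \Cstar-hull are then checked on
generators in a few lines.

Thus we need no weak hulls, admissible classes or Hilbert space
representations.  Nor do we need the associativity of tensor products
and of induction, or the fact that $B_e^+$ is itself a \Cstar-hull
\cite[Lemmas 2.24 and~9.9, Proposition~9.12]{Meyer}.

All definitions below are those of~\cite{Meyer}, including the fibres
$B_g^+$ and the operators~$\bar\pi(x)$ that represent them.  The
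operators that represent the right hand side of~\eqref{eq:intro} also
appear there, in the proof of Lemma~9.24.  The preparatory lemmas in
\S\ref{sec:rep}--\ref{sec:fibres} are known.  We prove them here, so
that the argument relies only on basic facts about \Cstar-algebras and
Hilbert modules.

\section{Unbounded representations on Hilbert modules}
\label{sec:rep}

Let $D$ be a \Cstar-algebra.  Inner products are linear in the second
variable, $\odot$~is the algebraic tensor product over~$\mathbb C$, and
a product of two subspaces means the linear span of the products of
their elements.  We write $\Bound(\cE)$ for the adjointable operators
on a Hilbert $D$-module~$\cE$.  Representations of \Cstar-algebras
on~$\cE$ are always nondegenerate \Star-homomorphisms to~$\Bound(\cE)$.
An \emph{isometry} is a $D$-linear map that preserves inner products;
it need not have an adjoint.

We use the following facts from \cite[Chapters 1 and~4]{Lance}.  A
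positive semidefinite $D$-valued inner product satisfies
$\norm{\ip{\xi}{\eta}}\le\norm{\xi}\norm{\eta}$, and its Hausdorff
completion is a Hilbert $D$-module.  An operator $t\in\Bound(\cE)$ is
positive if $\ip{\xi}{t\xi}\ge0$ for all $\xi\in\cE$.  Given a
representation~$\tau$ of~$D$ on a Hilbert module~$\cF$, the formula
$\ip{\xi\otimes\eta}{\xi'\otimes\eta'}=\ip{\eta}{\tau(\ip{\xi}{\xi'})\eta'}$
is a positive semidefinite inner product on $\cE\odot\cF$.  Its
Hausdorff completion is the \emph{interior tensor product}
$\cE\otimes_\tau\cF$, and a representation~$\varrho$ of a
\Cstar-algebra on~$\cE$ gives a representation $\varrho\otimes1$ on it.

\begin{definition}
  \label{def:rep}
  Let $A$ be a unital \Star-algebra.  A \emph{representation}~$\pi$
  of~$A$ on~$\cE$ is a unital action of~$A$ by $D$-linear maps on a
  dense submodule $\fE\subseteq\cE$, the \emph{domain}, with
  $\ip{\pi(a)\xi}{\eta}=\ip{\xi}{\pi(a^*)\eta}$ for $a\in A$ and
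  $\xi,\eta\in\fE$.  The seminorms $\xi\mapsto\norm{\pi(a)\xi}$ for
  $a\in A$ define the \emph{graph topology} on~$\fE$.  We always
  require~$\pi$ to be \emph{closed}, that is, $\fE$ is complete in the
  graph topology.  A \emph{core} is an $A$-invariant submodule of~$\fE$
  that is dense in this topology.

  A bounded $D$-linear map $t\colon\cE_1\to\cE_2$ \emph{intertwines}
  representations $\pi_1$ and~$\pi_2$ with domains $\fE_1$ and~$\fE_2$
  if
  \begin{equation}
    \label{eq:intertwine}
    t\xi\in\fE_2\quad\text{and}\quad
    \pi_2(a)t\xi=t\pi_1(a)\xi\qquad\text{for all }a\in A
  \end{equation}
  holds for all $\xi\in\fE_1$.
\end{definition}

\begin{lemma}
  \label{lem:core}
  If \eqref{eq:intertwine} holds for all~$\xi$ in a core for~$\pi_1$,
  then $t$ is an intertwiner.  Two representations that agree on a
  common core are equal.
\end{lemma}

\begin{proof}
  Approximate $\xi\in\fE_1$ in the graph topology by a net~$(\xi_i)$ in
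  the core.  Then $\pi_2(a)t\xi_i\to t\pi_1(a)\xi$ for all $a\in A$.  So
  $(t\xi_i)$ is a Cauchy net in the complete space~$\fE_2$.  Its limit
  is~$t\xi$, and \eqref{eq:intertwine} follows.  For the second claim,
  apply this to the identity map in both directions.
\end{proof}

The next lemma produces all the representations that we need.  It is a
Hilbert module version of a standard construction; see
\cite[Proposition~1.1]{Schmudgen} and \cite[\S2]{Savchuk-Schmudgen}.

\begin{lemma}
  \label{lem:construct}
  Let $V$ be a unital left $A$-module and $j\colon V\to\cE$ a linear
  map onto a dense submodule.  Assume
  $\ip{j(av)}{j(w)}=\ip{j(v)}{j(a^*w)}$ for all $a\in A$ and
  $v,w\in V$.  Then there is a representation~$\pi$ of~$A$ on~$\cE$ with
  core~$j(V)$ and $\pi(a)j(v)=j(av)$.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the closure of
  $\Gamma_0\defeq\{(j(av))_{a\in A}\mid v\in V\}$ in the product space
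  $\prod_{a\in A}\cE$.  Every $(\xi_a)\in\Gamma$ satisfies
  $\ip{\xi_a}{j(w)}=\ip{\xi_1}{j(a^*w)}$ for all $a$ and~$w$.  A family
  with this property is determined by~$\xi_1$.  In particular,
  $j(v)d=j(v')$ for $d\in D$ implies $j(av)d=j(av')$.  So the continuous
  maps $(\xi_a)\mapsto(\xi_ad)$ and $(\xi_a)\mapsto(\xi_{aa'})$ for
  $d\in D$ and $a'\in A$ preserve~$\Gamma_0$ and hence~$\Gamma$.  Thus
  $\pi(a)\xi_1\defeq\xi_a$ defines a $D$-linear action of~$A$ on the
  submodule $\fE\defeq\{\xi_1\mid(\xi_a)\in\Gamma\}$.  The graph
  topology on~$\fE$ is the product topology on~$\Gamma$.  So it is
  complete and $j(V)$ is dense.  The identity
  $\ip{\pi(a)\xi}{\eta}=\ip{\xi}{\pi(a^*)\eta}$ extends from~$j(V)$
  to~$\fE$ by continuity.
\end{proof}

For instance, let $\pi$ be a representation on~$\cE$ with domain~$\fE$.
The lemma, applied to the canonical map
$\fE\odot\cF\to\cE\otimes_\tau\cF$, defines the representation
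$\pi\otimes1$.  We have
$\norm{\pi(a)\xi\otimes\eta}\le\norm{\pi(a)\xi}\norm{\eta}$.  So the
vectors $\xi\otimes\eta$ still span a core for $\pi\otimes1$ if $\xi$
is restricted to a core for~$\pi$.

\section{\Cstar-hulls and their universal representations}
\label{sec:hull}

Fix a class of representations of~$A$ on Hilbert modules over arbitrary
\Cstar-algebras, and call its members \emph{integrable}.

\begin{definition}[{\cite[Definition~3.1]{Meyer}}]
  \label{def:hull}
  A \emph{\Cstar-hull} for this class consists of a \Cstar-algebra~$B$
  and, for each Hilbert module~$\cE$, a bijection~$\Phi$ from the
  representations of~$B$ on~$\cE$ onto the integrable representations
  of~$A$ on~$\cE$, subject to two conditions:
  \begin{enumerate}[label=\textup{(H\arabic*)}]
  \item\label{H1} an isometry intertwines $\varrho_1$ and~$\varrho_2$
    exactly when it intertwines $\Phi(\varrho_1)$
    and~$\Phi(\varrho_2)$;
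  \item\label{H2} $\Phi(\varrho\otimes1)=\Phi(\varrho)\otimes1$ on each
    interior tensor product $\cE\otimes_\tau\cF$.
  \end{enumerate}
  The \emph{universal representation} is $\mu\defeq\Phi(\id_B)$, where
  $B$ acts on itself by left multiplication.  Its domain is a dense
  right ideal $\fB\subseteq B$.
\end{definition}

\begin{lemma}[{compare \cite[Proposition~3.6]{Meyer}}]
  \label{lem:universal}
  Let $\varrho$ be a representation of~$B$ on~$\cE$.  Then
  $\varrho(\fB)\cE$ is a core for~$\Phi(\varrho)$, and
  $\Phi(\varrho)(a)\varrho(b)=\varrho(\mu(a)b)$ for $a\in A$ and
  $b\in\fB$.
\end{lemma}

\begin{proof}
  The unitary $B\otimes_\varrho\cE\to\cE$,
  $b\otimes\xi\mapsto\varrho(b)\xi$, and its inverse are intertwiners
  between $\id_B\otimes1$ and~$\varrho$.  By \ref{H1} and~\ref{H2}, they
  identify $\mu\otimes1$ with~$\Phi(\varrho)$.  Both claims now follow
  from the definition of $\mu\otimes1$.
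\end{proof}

\section{The Fell bundle of a graded \Star-algebra}
\label{sec:graded}

From now on, $G$ is a discrete group and $A=\bigoplus_{g\in G}A_g$ is a
unital \Star-algebra with $A_gA_h\subseteq A_{gh}$, $A_g^*=A_{g^{-1}}$
and $1\in A_e$.  We fix a class of integrable representations of~$A_e$
with a \Cstar-hull $(B_e,\Phi)$.  Its universal representation
is~$\mu$, with domain~$\fB_e$.

\subsection{Restriction and induction}
\label{sec:res_ind}

\begin{lemma}[{compare \cite[Lemma~12]{Savchuk-Schmudgen} and
    \cite[Lemma~9.2]{Meyer}}]
  \label{lem:restrict}
  A representation~$\pi$ of~$A$ and its restriction~$\pi|_{A_e}$ define
  the same graph topology.  So $\pi|_{A_e}$ is closed, and any core
  for~$\pi$ is a core for~$\pi|_{A_e}$.
\end{lemma}

\begin{proof}
  If $a\in A_g$, then $a^*a\in A_e$ and
  $\norm{\pi(a)\xi}^2\le\norm{\xi}\norm{\pi(a^*a)\xi}$.
\end{proof}

Induction in the following sense goes back to Rieffel~\cite{Rieffel}
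and, for unbounded representations, to~\cite{Savchuk-Schmudgen}.  Let
$\varphi$ be a representation of~$A_e$ with domain~$\fF$.  Define a form
on $A\odot\fF$ by making the summands $A_g\odot\fF$ orthogonal and
putting
\begin{equation}
  \label{eq:induced}
  \ip{a\otimes\xi}{a'\otimes\eta}\defeq\ip{\xi}{\varphi(a^*a')\eta}
  \qquad\text{for }a,a'\in A_g,\ \xi,\eta\in\fF.
\end{equation}
If this form is positive semidefinite, $\varphi$ is \emph{inducible}.
Left multiplication by~$A$ then gives a representation on the Hausdorff
completion by Lemma~\ref{lem:construct}, the \emph{induced
representation}.  The right hand side of~\eqref{eq:induced} is jointly
continuous in $\xi$ and~$\eta$ for the graph topology.  So for any
core~$\fF_0$ of~$\varphi$, it is enough to check positivity on
$A\odot\fF_0$, and the image of $A\odot\fF_0$ is a core for the induced
representation.

\begin{definition}
  \label{def:compatible}
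  A representation~$\pi$ of~$A$ is \emph{integrable} if $\pi|_{A_e}$ is.
  In that case, $\varrho_\pi$ denotes the representation of~$B_e$ with
  $\Phi(\varrho_\pi)=\pi|_{A_e}$.  \emph{Integrability is compatible
  with induction} if each representation of~$A_e$ that is both
  integrable and inducible induces an integrable representation of~$A$.
\end{definition}

We assume this compatibility for the rest of the article.

\subsection{The fibres}
\label{sec:fibres}

For $g\in G$, define a Hermitian $B_e$-valued form on $A_g\odot\fB_e$ by
\[
  (a\otimes b\mid a'\otimes b')\defeq b^*\mu(a^*a')b'.
\]
Let $q\colon B_e\to B_e^+$ be the quotient map for the closed ideal
generated by the negative parts of the self-adjoint elements $(x\mid x)$,
where $x\in A_g\odot\fB_e$ and $g\in G$.  We view~$q$ as a
representation of~$B_e$ on the Hilbert $B_e^+$-module~$B_e^+$.

We claim that $\Phi(q)$ is inducible.  Let $(u_i)$ be an approximate
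unit in~$B_e^+$, and let $a\in A_e$ and $b\in\fB_e$.  By
Lemma~\ref{lem:universal}, $\Phi(q)(a)$ maps $q(b)u_i$ to
$q(\mu(a)b)u_i$.  Since $\Phi(q)$ is closed, $q(b)$ lies in its domain
and is mapped to $q(\mu(a)b)$.  The right ideal $q(\fB_e)$ contains the
core $q(\fB_e)B_e^+$, so it is a core as well.  On $A_g\odot q(\fB_e)$,
the form~\eqref{eq:induced} is given by $q((x\mid y))$.  This is
positive semidefinite by the choice of~$q$, and the claim follows.

\begin{definition}
  \label{def:fibres}
  Let $\lambda$ be the representation of~$A$ induced by~$\Phi(q)$.  It
  acts on a Hilbert $B_e^+$-module $\cX=\bigoplus_{g\in G}B_g^+$, where
  $B_g^+=A_g\otimes_{A_e}B_e^+$ is the Hausdorff completion of
  $A_g\odot\fB_e$ for the inner product $\ip{x}{y}\defeq q((x\mid y))$.
\end{definition}

We use the same notation for algebraic tensors and for their images
in~$\cX$.  The summand at~$e$ is identified with the
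\Cstar-algebra~$B_e^+$ by the unitary $a\otimes b\mapsto q(\mu(a)b)$; so
$1\otimes b=q(b)$.  By our assumption, $\lambda$ is integrable.  Hence
$B_e$ acts on~$\cX$ through~$\varrho_\lambda$.  We abbreviate
$c\cdot x\defeq\varrho_\lambda(c)x$.

\begin{lemma}
  \label{lem:left_action}
  The representation~$\varrho_\lambda$ restricts to a
  representation~$\nu_g$ of~$B_e$ on each~$B_g^+$, and $\nu_e=q$.  The
  representation~$\Phi(\nu_g)$ has the core $A_g\odot\fB_e$, on which
  $A_e$ acts by left multiplication.
\end{lemma}

\begin{proof}
  The projection~$P$ onto~$B_g^+$ commutes with~$A_e$ on the core
  $A\odot\fB_e$.  By Lemma~\ref{lem:core}, it intertwines
  $\lambda|_{A_e}$ with itself.  So does the unitary $2P-1$.  By~\ref{H1},
  $P$ commutes with~$\varrho_\lambda(B_e)$, and this gives~$\nu_g$.

  On the domain~$\fX$ of~$\lambda$, the projection~$P$ is continuous for
  the graph topology.  So $\lambda|_{A_e}$ restricts to a
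  representation~$\psi_g$ on~$B_g^+$ with domain~$P\fX$, and $P$ maps
  cores for~$\lambda|_{A_e}$ to cores for~$\psi_g$.  The cores
  $A\odot\fB_e$ and $\fB_e\cdot\cX$ are mapped to $A_g\odot\fB_e$ and
  $\fB_e\cdot B_g^+$.  By Lemma~\ref{lem:universal}, the latter is also
  a core for~$\Phi(\nu_g)$, and $\Phi(\nu_g)$ agrees with~$\psi_g$ on
  it.  Thus $\Phi(\nu_g)=\psi_g$.  Finally, $\psi_e$ and~$\Phi(q)$ agree
  on the core~$q(\fB_e)$.  So $\nu_e=q$ by Lemma~\ref{lem:core}
  and~\ref{H1}.
\end{proof}

\subsection{Representations of the fibres}
\label{sec:key}

We shall use each implication of the following lemma once.  The idea
for \ref{key:A}$\Rightarrow$\ref{key:B} is that of
\cite[Lemma~9.23]{Meyer}.

\begin{lemma}
  \label{lem:key}
  Let $\tau$ be a representation of~$B_e^+$ on~$\cE$.  Put
  $\varrho\defeq\tau\circ q$ and $\varphi\defeq\Phi(\varrho)$, and let
  $\fE$ be the domain of~$\varphi$.  Let $T\colon B_g^+\to\Bound(\cE)$
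  be a linear map with $T(x)^*T(y)=\tau(\ip{x}{y})$ for all
  $x,y\in B_g^+$.  Then these two conditions are equivalent:
  \begin{enumerate}
  \item\label{key:A} $T(a\otimes b)\cE\subseteq\fE$ and
    $\varphi(a')T(a\otimes b)=T(a'a\otimes b)$ for all $a'\in A_e$,
    $a\in A_g$ and $b\in\fB_e$;
  \item\label{key:B} $\varrho(c)T(x)=T(c\cdot x)$ for all $c\in B_e$ and
    $x\in B_g^+$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The assumption on~$T$ says that $I(x\otimes\xi)\defeq T(x)\xi$ defines
  an isometry $I\colon B_g^+\otimes_\tau\cE\to\cE$.
  Condition~\ref{key:B} says that $I$ intertwines $\nu_g\otimes1$
  and~$\varrho$.  By \ref{H2} and Lemma~\ref{lem:left_action}, the
  vectors $(a\otimes b)\otimes\xi$ span a core for
  $\Phi(\nu_g\otimes1)=\Phi(\nu_g)\otimes1$, on which $A_e$ acts by left
  multiplication.  So by Lemma~\ref{lem:core}, condition~\ref{key:A}
  says that $I$ intertwines $\Phi(\nu_g\otimes1)$ and~$\Phi(\varrho)$.
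  Now apply~\ref{H1}.
\end{proof}

\begin{proposition}
  \label{pro:barpi}
  Let $\pi$ be an integrable representation of~$A$ on~$\cE$.  There are
  linear contractions $\bar\pi\colon B_g^+\to\Bound(\cE)$ for $g\in G$
  with
  \begin{equation}
    \label{eq:barpi}
    \bar\pi(a\otimes b)=\pi(a)\varrho_\pi(b)
    \qquad\text{for }a\in A_g,\ b\in\fB_e.
  \end{equation}
  They satisfy $\bar\pi\circ q=\varrho_\pi$ and
  \begin{gather}
    \label{eq:bimodule}
    \bar\pi(x)^*\bar\pi(y)=\bar\pi(\ip{x}{y}),\qquad
    \bar\pi(q(c))\bar\pi(x)=\bar\pi(c\cdot x),\\
    \label{eq:product}
    \bar\pi(a\otimes b)^*\,\bar\pi(a'\otimes b')
    =\bar\pi\bigl(b^*\cdot(a^*a'\otimes b')\bigr)
  \end{gather}
  for all $g,h\in G$, $x,y\in B_g^+$, $c\in B_e$, $a\in A_g$,
  $a'\in A_h$ and $b,b'\in\fB_e$.
\end{proposition}

\begin{proof}
  Write $\varrho=\varrho_\pi$.  By Lemma~\ref{lem:universal},
  $\varrho(b)$ maps~$\cE$ into the domain~$\fE$ of~$\pi$.  So
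  \eqref{eq:barpi} defines a $D$-linear map $\bar\pi(x)\colon\cE\to\fE$
  for each algebraic tensor $x\in A_g\odot\fB_e$.  For
  $\xi,\eta\in\cE$, we have
  \begin{equation}
    \label{eq:sandwich}
    \ip{\bar\pi(a\otimes b)\xi}{\bar\pi(a'\otimes b')\eta}
    =\ip{\xi}{\varrho(b^*)\pi(a^*a')\varrho(b')\eta}.
  \end{equation}
  If $g=h$, then Lemma~\ref{lem:universal} turns this into
  \begin{equation}
    \label{eq:inner}
    \ip{\bar\pi(x)\xi}{\bar\pi(y)\eta}=\ip{\xi}{\varrho((x\mid y))\eta}
    \qquad\text{for }x,y\in A_g\odot\fB_e.
  \end{equation}
  Hence $\varrho((x\mid x))\ge0$, so that $\varrho$ kills the negative
  part of $(x\mid x)$.  Thus $\varrho=\tau\circ q$ for a
  representation~$\tau$ of~$B_e^+$.  Now \eqref{eq:inner} gives
  $\norm{\bar\pi(x)}\le\norm{\ip{x}{x}}^{1/2}$.

  The bounded map $t=\bar\pi(a\otimes b)$ and the map
  $s=\varrho(b^*)\pi(a^*)$ satisfy $\ip{t\xi}{\eta}=\ip{\xi}{s\eta}$ for
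  $\xi\in\cE$ and $\eta\in\fE$.  Taking $\xi=s\eta$ shows that $s$ is
  bounded.  So $s$ extends to an adjoint of~$t$.  Therefore, $\bar\pi$
  defines a contraction $B_g^+\to\Bound(\cE)$.  For $g=e$, it agrees
  with~$\tau$ on the dense set of elements $1\otimes b=q(b)$ and hence
  everywhere.

  The first equation in~\eqref{eq:bimodule} now follows
  from~\eqref{eq:inner}.  Condition~\ref{key:A} of Lemma~\ref{lem:key}
  holds for $T=\bar\pi$ by~\eqref{eq:barpi}.  Hence so
  does~\ref{key:B}, which is the second equation
  in~\eqref{eq:bimodule}.  This equation turns \eqref{eq:sandwich}
  into~\eqref{eq:product}.
\end{proof}

\subsection{Multiplication and involution}
\label{sec:Fell}

Closed subspaces $(L_g)_{g\in G}$ of a \Cstar-algebra form a \emph{Fell
bundle} if $L_gL_h\subseteq L_{gh}$ and $L_g^*=L_{g^{-1}}$.  Only the
Banach spaces~$L_g$ with their products and involutions are retained,
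not the ambient algebra.  A \emph{representation} of the bundle is a
family of linear maps $L_g\to\Bound(\cE)$ that preserves products and
involutions and is nondegenerate on~$L_e$.  The \emph{section
\Cstar-algebra} is the enveloping \Cstar-algebra of the external direct
sum $\bigoplus_{g\in G}L_g$; see~\cite{Exel}.  Since $L_eL_g$ is dense
in~$L_g$, it has the same representations as the bundle, and we do not
distinguish between them.

\begin{proposition}
  \label{pro:Fell}
  Exactly one Fell bundle structure on $(B_g^+)_{g\in G}$ makes
  $\bar\pi$ a representation for every integrable representation~$\pi$
  of~$A$.  In the notation of Proposition~\textup{\ref{pro:barpi}}, it
  satisfies
  \begin{equation}
    \label{eq:Fell}
    x^*y=\ip{x}{y},\qquad q(c)x=c\cdot x,\qquad
    (a\otimes b)^*(a'\otimes b')=b^*\cdot(a^*a'\otimes b').
  \end{equation}
\end{proposition}

\begin{proof}
  The representation~$\bar\lambda$ of~$B_e^+$ is faithful because
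  $\nu_e=q$.  By~\eqref{eq:bimodule}, $\bar\lambda$ maps each~$B_g^+$
  isometrically onto a closed subspace $L_g\subseteq\Bound(\cX)$.
  Moreover, $L_eL_g$ is a dense subspace of~$L_g$ because $\nu_g$ is
  nondegenerate.  Equation~\eqref{eq:product} gives
  \[
    L_g^*L_h\subseteq L_{g^{-1}h}\qquad\text{for all }g,h\in G.
  \]
  Hence $L_g^*=\overline{L_g^*L_e}\subseteq L_{g^{-1}}$.  Exchanging $g$
  and~$g^{-1}$ gives equality, and then
  $L_gL_h=L_{g^{-1}}^*L_h\subseteq L_{gh}$.  So $(L_g)_{g\in G}$ is a
  Fell bundle.  We transport its structure to $(B_g^+)_{g\in G}$.  This
  is the only choice that makes $\bar\lambda$ a representation, and
  \eqref{eq:Fell} is Proposition~\ref{pro:barpi} for $\pi=\lambda$.

  Now let $\pi$ be any integrable representation.  Comparing
  \eqref{eq:product} with~\eqref{eq:Fell} and using continuity, we get
  $\bar\pi(x^*y)=\bar\pi(x)^*\bar\pi(y)$ for $x$ and~$y$ in any two
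  fibres.  For $z=x^*y$, this implies
  $\bar\pi(z^*)=\bar\pi(y)^*\bar\pi(x)=\bar\pi(z)^*$.  Such
  elements~$z$, with $x\in B_e^+$, span a dense subspace of each fibre.
  So $\bar\pi$ preserves the involution.  Then
  $\bar\pi(xy)=\bar\pi(x^*)^*\bar\pi(y)=\bar\pi(x)\bar\pi(y)$ as well.
\end{proof}

The same property characterises the Fell bundle in
\cite[Lemma~9.25]{Meyer}.  So the two bundles coincide.

\subsection{The Induction Theorem}
\label{sec:theorem}

\begin{theorem}[{\cite[Theorem~9.26]{Meyer}}]
  \label{the:induction}
  Let $A$ be a unital \Star-algebra graded by a discrete group~$G$.
  Suppose that the integrable representations of~$A_e$ have a
  \Cstar-hull and that integrability is compatible with induction.  Let
  $B$ be the section \Cstar-algebra of $(B_g^+)_{g\in G}$.  For each
  Hilbert module~$\cE$, the map $\pi\mapsto\bar\pi$ is a bijection from
  the integrable representations of~$A$ on~$\cE$ onto the
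  representations of~$B$ on~$\cE$.  The inverse bijections make~$B$ a
  \Cstar-hull for the integrable representations of~$A$.
\end{theorem}

\begin{proof}
  By linearity, $a\otimes b$ defines an element of~$B$ for all $a\in A$
  and $b\in\fB_e$.  These elements span a dense subspace of~$B$.

  We first construct the inverse map.  Let $\sigma$ be a representation
  of~$B$ on~$\cE$ and put $\varrho\defeq\sigma\circ q$.  Let
  $\fE_\sigma$ be the image of
  \[
    j\colon A\odot\fB_e\odot\cE\to\cE,\qquad
    a\otimes b\otimes\xi\mapsto\sigma(a\otimes b)\xi.
  \]
  This submodule contains $\varrho(\fB_e)\cE$ and so is dense.  By the
  third formula in~\eqref{eq:Fell}, the inner product
  $\ip{\sigma(a\otimes b)\xi}{\sigma(a'\otimes b')\eta}$ depends on $a$
  and~$a'$ only through~$a^*a'$.  Hence Lemma~\ref{lem:construct}
  applies.  It gives a representation~$\Psi(\sigma)$ of~$A$ with
  core~$\fE_\sigma$ and
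  \begin{equation}
    \label{eq:inverse}
    \Psi(\sigma)(a')\,\sigma(a\otimes b)\xi=\sigma(a'a\otimes b)\xi.
  \end{equation}

  By the first two formulas in~\eqref{eq:Fell}, the restrictions
  $\tau=\sigma|_{B_e^+}$ and $T=\sigma|_{B_g^+}$ satisfy the assumption
  of Lemma~\ref{lem:key} and condition~\ref{key:B}.  So
  condition~\ref{key:A} holds for all $g\in G$.  That is, $\fE_\sigma$
  lies in the domain of~$\Phi(\varrho)$, and $\Phi(\varrho)$ agrees with
  $\Psi(\sigma)|_{A_e}$ on it.  Since $\fE_\sigma$ contains the core
  $\varrho(\fB_e)\cE$, it is a core for~$\Phi(\varrho)$.  It is one for
  $\Psi(\sigma)|_{A_e}$ by Lemma~\ref{lem:restrict}.  Therefore,
  $\Psi(\sigma)|_{A_e}=\Phi(\varrho)$.  Thus $\pi\defeq\Psi(\sigma)$ is
  integrable with $\varrho_\pi=\varrho$, and
  $\bar\pi(a\otimes b)=\pi(a)\sigma(1\otimes b)=\sigma(a\otimes b)$.  So
  $\bar\pi=\sigma$.

  Conversely, let $\pi$ be integrable and put $\sigma\defeq\bar\pi$.
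  By~\eqref{eq:barpi}, $\fE_\sigma=\pi(A)\varrho_\pi(\fB_e)\cE$.  This is
  a core for~$\pi$ by Lemmas \ref{lem:universal} and~\ref{lem:restrict},
  and $\pi$ acts on it as in~\eqref{eq:inverse}.  So
  $\pi=\Psi(\bar\pi)$.  Thus $\Psi$ is inverse to $\pi\mapsto\bar\pi$.

  Next we check~\ref{H1} for~$\Psi$.  Let $I$ be an isometry that
  intertwines integrable representations $\pi_1$ and~$\pi_2$.  It
  intertwines their restrictions to~$A_e$ and hence also
  $\varrho_{\pi_1}$ and~$\varrho_{\pi_2}$.  By~\eqref{eq:barpi}, it
  intertwines $\bar\pi_1$ and~$\bar\pi_2$.  Conversely, an isometry that
  intertwines $\sigma_1$ and~$\sigma_2$ maps $\fE_{\sigma_1}$
  into~$\fE_{\sigma_2}$ and commutes with the
  actions~\eqref{eq:inverse}.  So it intertwines $\Psi(\sigma_1)$
  and~$\Psi(\sigma_2)$ by Lemma~\ref{lem:core}.

  Finally, we check~\ref{H2}.  Let $\pi$ be integrable with
  domain~$\fE$, and form an interior tensor product with a Hilbert
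  module~$\cF$.  The representations $(\pi\otimes1)|_{A_e}$ and
  $\pi|_{A_e}\otimes1=\Phi(\varrho_\pi\otimes1)$ agree on the image of
  $\fE\odot\cF$, which is a core for both.  So $\pi\otimes1$ is
  integrable, and $\varrho_{\pi\otimes1}=\varrho_\pi\otimes1$.  Now
  \eqref{eq:barpi} shows that
  $\overline{\pi\otimes1}(a\otimes b)$ maps $\xi\otimes\eta$ to
  $\bar\pi(a\otimes b)\xi\otimes\eta$ for $\xi\in\cE$ and $\eta\in\cF$.
  Thus $\overline{\pi\otimes1}=\bar\pi\otimes1$, that is,
  $\Psi(\bar\pi\otimes1)=\Psi(\bar\pi)\otimes1$.
\end{proof}

\begin{remark}
  The compatibility of integrability with induction was used only to
  know that $\lambda$ is integrable; compare
  \cite[Proposition~9.19]{Meyer}.  In the construction of the Fell
  bundle and of the bijection, \ref{H1} was applied to a possibly
  non-unitary isometry only in Lemma~\ref{lem:key}.  The counterexamples
  in \cite[\S9.6]{Meyer} show that neither of these two ingredients can
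  be omitted.
\end{remark}

\end{document}
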